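\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\prim}{\operatorname{prim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\topdim}{\operatorname{top\;dim}}
\newcommand{\bM}{\mathbb M}
\newcommand{\cH}{\mathcal H}
\newcommand{\ep}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{\bf Short Proofs of the Rank Formulas for $CCR$ $C^*$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give short proofs of L.~G.~Brown's two calculations of the real and stable ranks of $CCR$ algebras, and of his four theorems on ranks of extensions. All six come from one elementary lemma: the elements which lie approximately in the left ideal generated by a generic tuple form a two--sided ideal, and the quotient by this ideal has no such elements except zero. The method also removes several hypotheses from two of the extension theorems.
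\end{abstract}

\section{Introduction.}

The stable rank, $\tsr(A)$, is due to Rieffel [Ri], and the real rank, $\RR(A)$, to Brown and Pedersen [BP1]. Their values for $C(K)\otimes\bM_n$ were found in [Ri] and by Beggs and Evans [BE]. Starting from these values, and extending work of Nistor [Ni], Brown [Br] calculated both ranks for algebras with only finite dimensional irreducible representations and for $CCR$ algebras of finite topological dimension. He also proved four theorems comparing the rank of $A$ with the ranks of an ideal and the quotient. Thiel later derived estimates for general type $I$ algebras [T1] and developed a framework for the real rank of extensions [T2].

The difficulty is to assemble information about pieces of a non--Hausdorff spectrum. In [Br] this is done with the countable sum theorem [BP2, Theorem 2.12], Sheu's proposition [Sh, 3.15], Osaka's real rank version of it, and an induction over ``$FD$--like decompositions''. Ideals with infinite dimensional representations require in addition the triviality theorems of Dixmier and Douady [DD], a lemma of [Ni], a block matrix computation, and, for real rank zero, Lin's theorem on multipliers of $AF$ algebras.

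None of these is used here. We call $a$ \emph{negligible} if every tuple can be perturbed so that the left ideal it generates nearly contains $a$. By Lemma 3.2, a bound on the rank follows once we have a \emph{single} non--zero negligible element in each non--zero quotient. That element may be supported in as small an open set as we like, and it may be taken of rank one. So nothing has to be assembled. Like [Br], we take the ranks of $C(K)\otimes\bM_n$ as known. No result of [Br] is assumed.

Several ingredients have precedents. The ideal of negligible elements resembles R\o rdam's largest ideal of stable rank one and its real rank analogue, see [BP2, 2.1], but the quotient by one of those ideals may again contain a non--zero ideal of the same kind. Perturbing in successive quotients is the method of [BP2, 2.12] and [T2, \S4], and annihilators are used in [Sh] much as in Lemma 3.3. The approximation of $CCR$ algebras by hereditary subalgebras, the observation in Lemma 2.6, and the idea of perturbing a tuple into its cokernel and then symmetrizing all come from [Br].

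Theorem 3.5 below gives Theorems 3.9 and 3.11 of [Br], Theorem 3.6 is Theorem 3.6 of [Br], and Theorem 3.8 is Theorem 3.10 of [Br]. A reader interested only in the two rank calculations can skip Lemma 2.6 and stop after Theorem 3.8. Theorems 3.10 and 3.11 below contain Theorem 3.12 and Corollary 3.15 of [Br], with fewer hypotheses.

\section{Preliminaries.}

\noindent{\bf 2.1. Definitions.}
We treat both ranks at once. Let $A$ be unital and $m\ge1$. In the \emph{stable rank case} put $E(A)=A^m$ and $\rho(A)=\tsr(A)$. In the \emph{real rank case} put $E(A)=(A_{\rm sa})^m$ and $\rho(A)=\RR(A)+1$. Tuples are columns. For $y\in E(A)$ let $L(y)=Ay_1+\dots+Ay_m$, and call $y$ \emph{unimodular} if $L(y)=A$. Then $\rho(A)\le m$ means that the unimodular tuples are dense in $E(A)$. For non--unital $A$ one uses the unitization $\widetilde A$. Adjoining a unit never changes $\rho$, and $\rho(0)=1$.

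Ideals are closed and two--sided unless otherwise stated. The map $E(A)\to E(A/J)$ is continuous, open and surjective, so both images and inverse images of dense sets are dense.

The rank does not increase on passing to an ideal or a quotient ([Ri, 4.3, 4.4], [H, 1.4]). The condition $\rho=1$ is Morita invariant, cf.\ [BP2, \S1], and so passes to hereditary subalgebras. It is immediate from the definition that $\rho(A)\le m$ if each finite subset of $A$ can be approximated arbitrarily well from subalgebras $D$ with $\rho(D)\le m$.

\medskip\noindent{\bf 2.2. The Primitive Ideal Space.}
We use standard facts from [D, Chapter 3] and [P, 4.1, 6.1]. The space $\prim(A)$ is a Baire space, and a locally closed subset $S$ is the primitive ideal space of a subquotient $A(S)$. The primitive ideal space of a hereditary subalgebra is identified with that of the ideal it generates. A non--zero type $I$ algebra has a non--zero commutative hereditary subalgebra $C_0(U)$, where $U$ is open in $\prim(A)$.

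Let $H_n$ be the set of kernels of $n$--dimensional irreducible representations. Then $F_n=H_1\cup\dots\cup H_n$ is closed ($F_0=\emptyset$), $H_n$ is locally compact Hausdorff, and $A(H_n)$ is given by a locally trivial $\bM_n$--bundle [F, Theorem 3.2].

\medskip\noindent{\bf 2.3. Elements of Finite Rank.}
Say that $b\in A_+$ has \emph{finite rank} if $\pi(b)$ does for each irreducible $\pi$. The irreducible representations of $(bAb)^-$ act on the closures of the non--zero ranges of the $\pi(b)$. Hence they are finite dimensional when $b$ has finite rank, and for any $b\in A_+$ the sets $\{\pi:\operatorname{rank}\pi(b)\ge n\}$ are open. If $A$ is $CCR$, then $b=(e-\ep)_+$ has finite rank for every $e\in A_+$ and $\ep>0$. Taking $e$ from an approximate identity and $\ep$ small, we can approximate any finite subset of $A$ from $bAb$.

\medskip\noindent{\bf 2.4. Topological Dimension.}
For $A$ of type $I$, $\topdim(A)$ is the supremum of the covering dimensions of the locally closed compact Hausdorff subsets of $\prim(A)$ [BP2, 2.2]. Let $d_n(A)=\topdim(A(H_n))$. This is the local dimension of $H_n$, and is $0$ if $H_n=\emptyset$. By [Ri, 1.7, 6.1] and [BE, Corollary 3.2], for $K$ compact Hausdorff we have $\rho(C(K)\otimes\bM_n)=r_n(\dim K)$, where
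\[
r_n(d)=\Big\lceil\frac{2n-1+d}{2n}\Big\rceil\qquad\text{or}\qquad r_n(d)=\Big\lceil\frac d{2n-1}\Big\rceil+1
\]
in the stable or real rank case, respectively. The number $r_n(d)$ is non--decreasing in $d$ and non--increasing in $n$, and $r_n(0)=1$. Put
\[ s(A)=\sup_n r_n(d_n(A)). \]
Each point of $H_n$ has a compact neighborhood $K$ in $H_n$ with $A(K)\cong C(K)\otimes\bM_n$. Therefore $s(A)\le\rho(A)$.

\setcounter{thm}{4}
\begin{lemma}
Let $U$ be a non--empty open subset of $\prim(A)$ contained in $\bigcup_nH_n$. Then some $U\cap H_n$ contains a compact set $K$ such that $K$ is closed and has non--empty interior in $\prim(A)$, and $A(K)\cong C(K)\otimes\bM_n$.
\end{lemma}

\begin{proof}
By Baire's theorem there is a least $n$ such that $U\cap F_n$ has non--empty interior. Removing $F_{n-1}$ from this interior and shrinking, we get a non--empty open $V\subset U\cap H_n$ with $A(V)\cong C_0(V)\otimes\bM_n$. Let $K\subset V$ be compact with non--empty interior. The restriction map from the ideal $A(V)$ onto the unital algebra $C(K)\otimes\bM_n$ extends to $A$, and $K$ is the hull of the kernel of the extension.
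\end{proof}

The next observation is from [Br, 2.6 and 3.15]. It is needed only for 3.10 and 3.11.

\begin{lemma}
Let $A$ be unital, $m\ge2$, and $x\in E(A)$. In the stable rank case assume that the simple quotients of $A$ have finite stable rank. Then the $m\times m$ matrix $xx^*$ is not invertible over any non--zero quotient of $A$.
\end{lemma}

\begin{proof}
Otherwise it is invertible over a simple quotient, and we work there. The row $z=x^*(xx^*)^{-1}$ satisfies $x_iz_j=\delta_{ij}$. So $x_1$ is right invertible but not invertible, and cannot be self--adjoint. Also, the entries of $x^*(xx^*)^{-1/2}$ are isometries with orthogonal ranges, which forces infinite stable rank [Ri, 6.5].
\end{proof}

\section{Main Results.}

The following notion depends on $m$ and on the choice of rank. Both are fixed in each argument.

\begin{defn}
For $a$ in a unital $C^*$--algebra $A$ and $\ep>0$ let
\[ G(a,\ep)=\{y\in E(A):\dist(a,L(y))<\ep\}. \]
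This set is open, being the union over all rows $c$ of the sets $\{y:\|a-cy\|<\ep\}$. We call $a$ \emph{negligible} if $G(a,\ep)$ is dense for every $\ep>0$.
\end{defn}

\begin{lemma}
If $A$ is unital and every non--zero quotient of $A$ has a non--zero negligible element, then $\rho(A)\le m$.
\end{lemma}

\begin{proof}
Let $N$ be the set of negligible elements of $A$. It is norm closed and stable under left multiplication. It is stable under addition because
\[ G(a,\ep)\cap G(b,\ep)\subset G(a+b,2\ep) \]
and two dense open sets have dense intersection. Conjugation by a unitary $u$ preserves $E(A)$, and hence $N$. Thus $au=u(u^*au)\in N$ for $a\in N$. Since the unitaries span $A$, $N$ is a two--sided ideal.

Suppose that $a+N$ is negligible in $A/N$. Let $\ep>0$, and let $W\subset E(A)$ be non--empty and open. The image of $W$ meets $G(a+N,\ep)$, which means that $W\cap G(a-b,\ep)\ne\emptyset$ for some $b\in N$. This open set meets the dense set $G(b,\ep)$, so $W$ meets $G(a,2\ep)$. Hence $a\in N$.

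Thus $A/N$ has no non--zero negligible element, and the hypothesis gives $N=A$. So $G(1,1)$ is dense, and it consists of unimodular tuples.
\end{proof}

\begin{lemma}
Let $J$ be an ideal of a unital algebra $B$ with $\rho(B/J)\le m$. Then every $a\in B$ with $aJ=0$ is negligible.
\end{lemma}

\begin{proof}
For a dense set of $y$ there is a row $c$ with $1-cy\in J$, and then $a=acy\in L(y)$.
\end{proof}

\begin{prop}
Suppose that each non--empty closed $F\subset\prim(A)$ contains a closed set $K$, with non--empty interior relative to $F$, such that $\rho(A(K))\le m$. Then $\rho(A)\le m$.
\end{prop}

\begin{proof}
A non--zero quotient of $\widetilde A$ has the form $B=A(F)+\mathbb C1$. If $F=\emptyset$, then $B=\mathbb C$ and $1$ is negligible. Otherwise let $V$ be the interior of $K$ in $F$. Lemma 3.3, with $J=A(F\setminus K)$, shows that the elements of $A(V)$ are negligible in $B$. Now apply Lemma 3.2.
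\end{proof}

\begin{thm}
Let $I$ be a $C^*$--algebra with only finite dimensional irreducible representations, and let $d_n=d_n(I)$. Then
\[
\tsr(I)=\sup_n\Big\lceil\frac{2n-1+d_n}{2n}\Big\rceil,\qquad \RR(I)=\sup_n\Big\lceil\frac{d_n}{2n-1}\Big\rceil .
\]
If $I$ is an ideal of $A$, then $\tsr(A)=\max(\tsr(I),\tsr(A/I))$ and $\RR(A)=\max(\RR(I),\RR(A/I))$.
\end{thm}

\begin{proof}
By 2.1 and 2.4 it suffices to show that $\rho(A)\le m$, where $m=\max(s(I),\rho(A/I))$ may be assumed finite. (The displayed formulas are the case $A=I$.) We apply Proposition 3.4. If $F$ misses $\prim(I)$, take $K=F$; then $A(K)$ is a quotient of $A/I$. Otherwise Lemma 2.5, applied to $A(F)$ and $U=F\cap\prim(I)$, gives $K$ with $\rho(A(K))=r_n(\dim K)\le s(I)$.
\end{proof}

\begin{thm}
For every ideal $I$ of a $CCR$ algebra $A$ we have $\tsr(A)=\max(\tsr(I),\tsr(A/I))$ and $\RR(A)=\max(\RR(I),\RR(A/I))$.
\end{thm}

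\begin{proof}
By 2.1 and 2.3 it suffices to show $\rho(J)\le\max(\rho(I),\rho(A/I))$ when $J$ is the ideal generated by an element $b$ of finite rank. Let $D=(bAb)^-$, and let $F$ be a non--empty closed subset of $\prim(J)=\prim(D)$. If $F$ misses $\prim(I)$, take $K=F$. Otherwise Lemma 2.5, applied to $D(F)$, gives a set $K\subset F\cap\prim(I)$ which is closed and has non--empty interior in $F$. Then $J(K)$ is a subquotient of $A/I$ or of $I$, respectively, and Proposition 3.4 applies to $J$.
\end{proof}

The next lemma is known from [BP2], at least for $CCR$ algebras, but it too follows quickly from Proposition 3.4. Note that $r_1(d)=1$ means $d\le1$ in the stable rank case and $d=0$ in the real rank case.

\begin{lemma}
If $A$ is of type $I$ and $\rho(A)=1$, then $r_1(\topdim(A))=1$.
\end{lemma}

\begin{proof}
Let $T\subset\prim(A)$ be locally closed, compact and Hausdorff. For non--empty closed $F\subset T$, the algebra $A(F)$ has a hereditary subalgebra $C_0(U)$ with $U$ non--empty and open in $F$. By 2.1, $\rho(C(K))=1$ for every compact $K\subset U$. So Proposition 3.4 applies to $C(T)$ and gives $r_1(\dim T)=1$.
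\end{proof}

\begin{thm}
Let $A$ be $CCR$ with $d=\topdim(A)<\infty$, and let $d_n=d_n(A)$.
\begin{itemize}
\item[\rm(i)] $\tsr(A)=1$ if $d\le1$, and otherwise $\tsr(A)=\max\big(2,\sup_n\lceil\frac{2n-1+d_n}{2n}\rceil\big)$.
\item[\rm(ii)] $\RR(A)=0$ if $d=0$, and otherwise $\RR(A)=\max\big(1,\sup_n\lceil\frac{d_n}{2n-1}\rceil\big)$.
\end{itemize}
\end{thm}

\begin{proof}
The lower bounds are given by 2.4 and Lemma 3.7. For $n\ge1$ let $I$ be the ideal with hull $F_{n-1}$, so that its irreducible representations have dimension at least $n$. We show that $\rho(I)\le r_n(d)$. For $n=1$ this settles the case $r_1(d)=1$. For $n$ so large that $r_n(d)\le2$, it gives $\rho(A)\le\max(2,s(A))$ by Theorem 3.6, since $\rho(A/I)\le s(A)$ by Theorem 3.5.

Let $b=(e-\ep)_+$ with $e\in I_+$. The set $S=\{\pi:\|\pi(e)\|\ge\ep\}$ is compact [D, 3.3.7]. Each point of $S$ has a neighborhood on which some finite rank element of $I_+$ has rank at least $n$. Adding finitely many of these elements to $b$, we get $c\ge b$ of finite rank which has rank at least $n$ on $S$. Let $D$ be the intersection of $(cIc)^-$ with the ideal generated by $b$. The irreducible representations of $D$ act on the ranges of the $\pi(c)$ with $\pi(b)\ne0$, and such $\pi$ lie in $S$. So their dimensions are finite and at least $n$. As $\topdim(D)\le d$, Theorem 3.5 gives $\rho(D)\le r_n(d)$. Since $D\supset bIb$, it follows from 2.1 and 2.3 that $\rho(I)\le r_n(d)$.
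\end{proof}

For the two remaining extension theorems we need a second source of negligible elements.

\begin{lemma}
Let $B$ be unital and $a\in B$, $0\le a\le1$. Suppose that for each $x\in E(B)$ and $\delta>0$ there is $v\in B^m$ such that
\begin{itemize}
\item[\rm(a)] $\|v\|\le1$ and $\|v^*va-a\|\le\delta$, and
\item[\rm(b)] $\|x^*v\|\le\delta$ and $\|av_i\|\le\delta$ for all $i$.
\end{itemize}
Then $a$ is negligible. Condition {\rm(b)} holds whenever $\|v\|\le1$ and $v\in(gB^m)^-$, where
\[ h=xx^*+a^21_m,\qquad g=(\delta^21_m-h)_+\in\bM_m(B). \]
\end{lemma}

\begin{proof}
Given $x$ and $\eta>0$, take $\delta=\eta^2$ and put $y_i=x_i+\eta(v_ia+av_i^*)$. Then $y\in E(B)$ and $\|y_i-x_i\|\le2\eta$. The element
\[ \eta^{-1}v^*y=\eta^{-1}v^*x+v^*va+\sum_i(av_i)^*v_i^* \]
of $L(y)$ is within $\eta+(m+1)\eta^2$ of $a$. This proves the first assertion. For the second, $ghg\le\delta^2g^2$ gives $v^*hv\le\delta^2v^*v$ for all $v\in(gB^m)^-$.
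\end{proof}

\begin{thm}
Let $I$ be a type $I$ ideal of $A$ with $d=\topdim(I)<\infty$. Then
\begin{itemize}
\item[\rm(i)] $\tsr(A)\le\max(2,\tsr(I),\tsr(A/I))$, and the term $\tsr(I)$ can be omitted if $I$ has no finite dimensional irreducible representations;
\item[\rm(ii)] $\RR(A)=\max(\RR(I),\RR(A/I))$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume $A$ is unital. We first prove
\[ \rho(A)\le\max(2,s(I),\rho(A/I)).\tag{1} \]
By 2.1 and 2.4 this gives (i), and it gives (ii) unless $\RR(I)=\RR(A/I)=0$. Let $m$ be the right side of (1), which we may assume finite. A simple quotient of $A$ is either a quotient of $A/I$ or a matrix algebra, so Lemma 2.6 is available.

By Lemma 3.2 we need only find a non--zero negligible element in a given non--zero quotient $B$ of $A$. If $I$ maps to $0$, then $\rho(B)\le m$ and $1$ is negligible. Otherwise the image of $I$ has a non--zero hereditary subalgebra $C_0(U)$. The left ideal $X=(BC_0(U))^-$ is a Hilbert $C_0(U)$--module with inner product $v^*w$. So it is the space of $C_0$--sections of a continuous field of Hilbert spaces $(\cH_t)_{t\in U}$. Left multiplication gives the irreducible representation $\pi_t$ of $B$ on $\cH_t$ corresponding to $t$, and $\pi_t(a)$ is $a(t)$ times a rank one projection for $a\in C_0(U)$.

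Fix an integer $k>d/2$. If $\dim\cH_t<k+m$ for all $t$, then Lemmas 2.5 and 3.3 provide the required element, because $s(I)\le m$. Otherwise the open set $\{t:\dim\cH_t\ge k+m\}$ is non--empty, and we choose a non--zero $a\in C_0(U)$, $0\le a\le1$, with compact support $K$ in this set. We show that $a$ is negligible. Let $x,\delta,h,g$ be as in Lemma 3.9.

For $t\in K$ the rank of $\pi_t(g)$ is at least $k$. Indeed, if $\dim\cH_t=n<\infty$, then $\pi_t(h)$ has rank at most $n+m$, so its kernel has dimension at least $mn-n-m\ge k$. If $\dim\cH_t=\infty$, then $\pi_t(h)$ equals $\pi_t(xx^*)$ modulo compact operators. By Lemma 2.6 its essential spectrum contains $0$, so $\pi_t(g)$ is not compact.

The usual general position argument, cf.\ [DD], now gives $w\in X^m$ such that $gw$ has no zero on $K$. Here are the details. Cover $K$ by finitely many compact sets $K'\subset K$, for each of which there are $w_1,\dots,w_k\in X^m$ with $gw_1,\dots,gw_k$ linearly independent at each point of $K'$. For any $w\in X^m$ the map
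\[ \lambda\mapsto\Big((gw_j)^*g\big(w+\textstyle\sum_lw_l\lambda_l\big)\Big)_{j=1}^k \]
is an affine homeomorphism of $C(K',\mathbb C^k)$, since the Gram matrix is invertible. As $\dim K'<2k$, we have $\tsr(C(K'))\le k$; that is, the functions without zeros are dense in $C(K',\mathbb C^k)$. Choose an arbitrarily small $\lambda$ whose image has no zero, and extend it to $U$ by Tietze's theorem. This shows that the open set $\{w\in X^m:gw\text{ has no zero on }K'\}$ is dense. Take $w$ in the intersection of these finitely many sets.

Scale $w$ so that $\|gw(t)\|\ge1$ on $K$, and put $v(t)=gw(t)/\max(1,\|gw(t)\|)$. Then $v\in gX^m$, $\|v\|\le1$, and $v^*va=a$. So $a$ is negligible by Lemma 3.9, and (1) is proved.

There remains the case $\RR(I)=\RR(A/I)=0$, where $m=1$. We use the familiar comparison of eigenvectors under a rank one perturbation. Let $B,U,X$ be as above. By Lemma 3.7, $d=0$, so $U$ has a non--empty compact open subset $K$. We show that its characteristic function $p$ is negligible. Let $x\in B_{\rm sa}$ and $\eta,\ep>0$.

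For $t\in K$, $\pi_t(p)$ is the projection onto the unit vector $\xi_t$ given by $p\in X$. If $\zeta\in\ker\pi_t(x)$ and $\zeta'\in\ker\pi_t(x+\eta p)$, then self--adjointness gives $\langle\pi_t(p)\zeta,\zeta'\rangle=0$. So $\xi_t$ is orthogonal to one of the two kernels, and it lies in the closure of the range of $\pi_t(x+\lambda p)$ for some $\lambda\in\{0,\eta\}$. Hence for some $w\in X$ the section $(x+\lambda p)w-p$ has norm less than $\ep$ near $t$. Partition $K$ into finitely many compact open sets, with characteristic functions $p_j$, on each of which one choice $\lambda_j,w_j$ works. Then $y=x+\sum\lambda_jp_j$ and $w=\sum w_jp_j$ satisfy $\|y-x\|\le\eta$ and $\|w^*y-p\|=\|yw-p\|<\ep$.
\end{proof}

A separable stable algebra $I$ has the \emph{corona factorization property} of Kucerovsky and Ng if every full projection in $M(I)$ is Murray--von Neumann equivalent to $1$. See [NW, \S2], where the passage from a positive multiplier to a projection used below also occurs.

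\begin{thm}
Let $I$ be a stable ideal of $A$. Then
\begin{itemize}
\item[\rm(i)] $\tsr(A)\le\max(2,\tsr(A/I))$ if $I$ is separable and has the corona factorization property;
\item[\rm(ii)] $\RR(A)\le\max(1,\RR(A/I))$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $A$ is unital and $m=\max(2,\rho(A/I))$ is finite. Negligible elements remain negligible in quotients, and $1$ is negligible in quotients of $A/I$. So by Lemma 3.2 it suffices to show that each $a\in I$ with $0\le a\le1$ is negligible in $A$. Let $x,\delta,h,g$ be as in Lemma 3.9, and choose $b\in I$, $0\le b\le1$, with $\|b^2a-a\|\le\delta$. We need $v\in I^m$ satisfying $v^*v=b^2$ and (b).

(i) Being stable, $I$ has no non--zero unital quotient, so it vanishes in every simple quotient of $A$. By Lemma 2.6, $h$ is not invertible over any of these quotients. Hence $g$ is full in $\bM_m(A)$, and $\sum_jc_j^*g^2c_j=1$ for finitely many $c_j\in A^m$. The Hilbert $I$--module $Y=(gI^m)^-$ is countably generated and $I$ is stable. So $Y\cong PI$ for a projection $P\in M(I)$, by Kasparov's stabilization theorem [K]. The adjointable maps $z\mapsto gc_jz$ from $I$ to $Y$ then become elements $t_j\in PM(I)$ with $\sum t_j^*t_j=1$. Thus $P$ is full, whence $P\sim1$ and $Y\cong I$. Let $v\in Y$ correspond to $b$.

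(ii) Let $u$ be the column with entries $-(x_1+i\delta)^{-1}x_2,\,1,\,0,\dots,0$, and put $w=u(u^*u)^{-1/2}$. Then $w^*w=1$, and $x^*w=-i\delta w_1$ has norm at most $\delta$. Since $I$ is stable, there are isometries $s_n\in M(I)$ with $zs_n\to0$ for all $z\in I$. Then $v=ws_nb$ satisfies $v^*v=b^2$ and $\|x^*v\|\le\delta$. Also $av_j=(aw_j)s_nb\to0$ for each $j$, so (b) holds for large $n$.
\end{proof}

\begin{rmk}
(i) Theorem 3.12 of [Br] is the case of Theorem 3.10 in which $I$ is separable, has generalized continuous trace, and has only infinite dimensional irreducible representations. Corollary 3.15 of [Br] is Theorem 3.11 with separability, the corona factorization property, and an approximate identity of projections assumed in both parts.

(ii) Take $A=I$ in (1) and use 2.4 and Lemma 3.7. It follows that Theorem 3.8 holds for every type $I$ algebra of finite topological dimension, with one exception: when $d\le1$ the stable rank is either $1$ or $2$. The Toeplitz algebra shows that $2$ occurs.
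\end{rmk}

\begin{thebibliography}{BP2}
\bibitem[BE]{BE} E. J. Beggs and D. E. Evans, The real rank of algebras of matrix valued functions, Internat. J. Math. 2 (1991), 131--138.
\bibitem[Br]{Br} L. G. Brown, On higher real and stable ranks for $CCR$ $C^*$--algebras, arXiv:0708.3072.
\bibitem[BP1]{BP1} L. G. Brown and G. K. Pedersen, $C^*$--algebras of real rank zero, J. Funct. Anal. 99 (1991), 131--149.
\bibitem[BP2]{BP2} L. G. Brown and G. K. Pedersen, Limits and $C^*$--algebras of low rank or dimension, J. Operator Theory 61 (2009), 381--417.
\bibitem[D]{D} J. Dixmier, \emph{$C^*$--algebras}, North--Holland, 1977.
\bibitem[DD]{DD} J. Dixmier and A. Douady, Champs continus d'espaces hilbertiens et de $C^*$--alg\`ebres, Bull. Soc. Math. France 91 (1963), 227--284.
\bibitem[F]{F} J. M. G. Fell, The structure of algebras of operator fields, Acta Math. 106 (1961), 233--280.
\bibitem[H]{H} N. Elhage Hassan, Rang r\'eel de certaines extensions, Proc. Amer. Math. Soc. 123 (1995), 3067--3073.
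\bibitem[K]{K} G. G. Kasparov, Hilbert $C^*$--modules: theorems of Stinespring and Voiculescu, J. Operator Theory 4 (1980), 133--150.
\bibitem[NW]{NW} P. W. Ng and W. Winter, Nuclear dimension and the corona factorization property, arXiv:0904.0716.
\bibitem[Ni]{Ni} V. Nistor, Stable rank for a certain class of type $I$ $C^*$--algebras, J. Operator Theory 17 (1987), 365--373.
\bibitem[P]{P} G. K. Pedersen, \emph{$C^*$--algebras and their automorphism groups}, Academic Press, 1979.
\bibitem[Ri]{Ri} M. A. Rieffel, Dimension and stable rank in the $K$--theory of $C^*$--algebras, Proc. London Math. Soc. 46 (1983), 301--333.
\bibitem[Sh]{Sh} A. J.-L. Sheu, A cancellation theorem for modules over the group $C^*$--algebras of certain nilpotent Lie groups, Canad. J. Math. 39 (1987), 365--427.
\bibitem[T1]{T1} H. Thiel, The topological dimension of type $I$ $C^*$--algebras, arXiv:1210.4314.
\bibitem[T2]{T2} H. Thiel, Real rank of extensions of $C^*$--algebras, arXiv:2311.03403.
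\end{thebibliography}

\end{document}
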